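\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\hG}{\widehat{G_{k,l}}}
\newcommand{\tG}{\widetilde{G_{k,l}}}
\newcommand{\hO}{\widehat{O_{k,l}}}
\newcommand{\tO}{\widetilde{O_{k,l}}}

\begin{document}
\title[Holomorphic sections and SYZ mirrors]{Holomorphic sections and the SYZ mirrors of generalized and orbifolded conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kanazawa and Lau that the SYZ construction exchanges generalized and orbifolded conifolds, turning resolutions into smoothings and smoothings into resolutions.
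All four mirrors are obtained from one count of holomorphic sections over a disc, which amounts to the Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

A geometric transition joins two Calabi--Yau manifolds through a singular variety, of which one is a resolution and the other a smoothing.
Morrison \cite{Mor} conjectured that mirror symmetry interchanges these two roles.
The basic local test is the conifold. It is the case $k=l=1$ of two families, the punctured generalized conifolds and the punctured orbifolded conifolds:
\begin{align*}
G_{k,l}&=\{xy=(1+z_1)^k(1+z_2)^l\}\subset \C^2\times(\C^\times)^2,\\
O_{k,l}&=\{x_1y_1=(1+z)^k,\ x_2y_2=(1+z)^l\}\subset \C^4\times\C^\times .
\end{align*}
A hat will denote a K\"ahler crepant resolution. A tilde will denote a smoothing obtained by replacing the right-hand sides with other polynomials of the same degrees.
The duality between the two families was predicted by Aganagic, Karch, L\"ust and Miemiec \cite{AKLM}, and Kanazawa and Lau \cite{KL} established it in the following form.

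\begin{Thm}[Theorem \ref{Main}]
For all $k,l\ge1$, the manifolds $\hG$ and $\tO$ are SYZ mirrors of each other, and so are $\tG$ and $\hO$.
$$
\xymatrix{
\hG \ar[r]\ar@{<->}[d]_{\mathrm{SYZ}} & G_{k,l}\ar@{~>}[r] & \tG\ar@{<->}[d]^{\mathrm{SYZ}}\\
\tO & O_{k,l}\ar@{~>}[l] & \hO\ar[l]
}
$$
\end{Thm}

The proof in \cite{KL} handles the four directions by different methods.
For $\hG$ it compares four chambers with a toric fiber and then applies the open mirror theorem \cite{CCLT} and the enumeration of discs on $A_n$ surfaces \cite{LLW}.
The other directions rest on the results of \cite{AAK}, of \cite{CLL,CCLT}, and of \cite{Lau}.

We replace these inputs by one calculation.
Each of the four threefolds maps to $(\C^\times)^d$ with general fiber $(\C^\times)^{3-d}$.
The discs that give the equations of the mirror are sections of this map over the two halves of a coordinate line.
A section selects a component of every reducible fiber, and each selection is realized by exactly one section through a given point.
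The equations therefore have the shape
$$
UV=\prod_{\text{reducible fibers}}\ \sum_{\text{components}}(\text{monomial}).
$$
A smoothing has many fibers with two components, which produce repeated factors and a singular mirror.
A resolution has one fiber with many components, weighted by the K\"ahler class, and its mirror is smooth.

Sphere bubbles occur only on the resolutions, and we never have to compute an obstruction class.
On $\hG$ they disappear when the centers of some blow-ups are moved apart. This gives one formula for all $\binom{k+l}{k}$ resolutions.
On $\hO$ they change the coefficients only to higher order, which affects neither the degrees nor the smoothness of the mirror.
In that case the coefficients are Novikov series. We do not reprove their hypergeometric evaluation or their convergence \cite{CCLT}; convergence matters only if one substitutes a number for the Novikov variable (Remark \ref{Convergence}).

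Several ingredients are borrowed.
Counting discs as sections goes back to Auroux \cite{Aur1}. The closest precedents for our count are \cite[Section 4]{Lau}, \cite[Lemma 7 and Corollary 8]{Aur3} and \cite[Section 2]{CPU}, which concern smoothings.
Removing a $(-2)$-curve by deformation was used for the Hirzebruch surface $\mathbb F_2$ in \cite{Aur2,FOOO2}, and the general form of the toric disc count is in \cite{CLL,AAK}.
Fibrations by reduction are due to Goldstein and Gross \cite{Gol,Gro}, and the one on $\hG$ is that of \cite{KL}.
The use of blow-ups and of Moser's method for conic bundles follows \cite{AAK}; our flow is a global version of the one in \cite[Section 2]{Aur3}.
We prove what we need of all this. From Floer theory we assume only the foundational facts (F1) and (F2) of Section \ref{Preliminary}.

\subsection*{Structure of Paper}
Section \ref{Conifolds} presents the four threefolds as open subsets of blow-ups of $(\PP^1)^3$.
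Section \ref{SYZ} recalls the SYZ construction, counts the sections, and derives the four mirrors.

\section{Generalized and orbifolded conifolds}\label{Conifolds}

We divide the coordinates of $(\PP^1)^3$ into base coordinates $z=(z_1,\dots,z_d)$ and fiber coordinates $x=(x_1,\dots,x_r)$.
Here $(d,r)=(2,1)$ for generalized conifolds and $(d,r)=(1,2)$ for orbifolded conifolds.
Put $S=(\PP^1)^d$, and let $T=\mathrm U(1)^r$ rotate the fiber coordinates.

Each of our threefolds will be written as $Y=X\setminus D$, where $X$ is smooth and projective, $X\to(\PP^1)^3$ is a $T$-equivariant birational morphism, and $D$ is the proper transform of the toric boundary.
The six components of $D$ are denoted by $D^0_\zeta$ and $D^\infty_\zeta$, where $\zeta$ runs over the three coordinates.
Let $p:X\to S$ be the projection and $\Sigma\subset S$ the locus of reducible fibers.

The smoothings carry the standard form $\omega=\omega_0+\omega_1$, where $\omega_0=\sum_i \der\log|z_i|\wedge \der\arg z_i$ and $\omega_1$ is the Euclidean form in the variables $x_a,y_a$.
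For the resolutions $X$ is toric, and $\omega$ is the canonical toric K\"ahler form \cite{Gui} in an arbitrary K\"ahler class.

\subsection{Generalized conifolds}\label{GenCon}
The smoothing is $\tG=\{xy=f(z_1,z_2)\}$, with $f$ generic of bidegree $(k,l)$.
Here $\Sigma$ is the smooth curve $\{f=0\}$, and $X$ is the blow-up of $S\times\PP^1$ along $\Sigma\times\{0\}$.

For the resolutions, choose a partition $\{1,\dots,k+l\}=I_1\sqcup I_2$ with $|I_1|=k$, and set $\Sigma_j=\{z_i=-1\}\subset S$ for $j\in I_i$.
Blow up $\Sigma_1,\dots,\Sigma_{k+l}$ in turn, regarding each as a curve in the proper transform of $S\times\{0\}$, which remains isomorphic to $S$.
The result $X$ is toric in the coordinates $(1+z_1,1+z_2,x)$.
At each step a cone spanned by $(1,0,a)$, $(0,1,b)$, $(0,0,1)$ is subdivided by the new ray $(1,0,a+1)$ or $(0,1,b+1)$.
This adds one triangle to a triangulation of the trapezoid with vertices
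$$
(1,0,0),\quad(1,0,k),\quad(0,1,0),\quad(0,1,l).
$$
Every maximal triangulation arises from exactly one partition, so $X\setminus D$ runs through the crepant resolutions $\hG$.
The fiber of $p$ over $(-1,-1)$ is a chain of rational curves $C_0,\dots,C_{k+l}$, where $C_j$ is created by the $j$-th blow-up. All but the two ends lie in $\hG$.

We shall also use the deformation $X'$ of $X$ obtained by replacing $\Sigma_j$ with $\{z_i=s_j\}$, where the numbers $s_j$ are distinct and close to $-1$.

\subsection{Orbifolded conifolds}
The smoothing is $\tO=\{x_1y_1=f_1(z),\ x_2y_2=f_2(z)\}$, where $f_1$ and $f_2$ have degrees $k$ and $l$, and their $k+l$ roots are distinct and non-zero.
Here $X$ is the blow-up of $(\PP^1)^3$ along the disjoint lines $\{z=s,\ x_a=0\}$ with $f_a(s)=0$.

A resolution $\hO$ is given by a maximal triangulation of $\Box=[0,k]\times[0,l]$.
Extend it to a subdivision of $\R^2$ by drawing the outward normal half-lines at the lattice points of each side.
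Take the cones over this subdivision, placed in $\{1\}\times\R^2$, together with the four octants of the opposite half-space.
They form a smooth fan refining that of $(\PP^1)^3$, and this defines $X$ in the coordinates $(1+z,x_1,x_2)$.
The only reducible fiber lies over $z=-1$. Its components $E_m$ correspond to the rays $(1,m)$ with $m\in\Box\cap\Z^2$.

For both kinds of resolution, a moment polytope of $X$ is obtained by truncating the moment polyhedron of the toric Calabi--Yau threefold with a large box.
Thus the compactification does not restrict the K\"ahler class.

\subsection{Common properties}
By a \emph{line} we mean a curve $P\cong\PP^1$ in $S$ on which one coordinate varies and the other, if there is one, is a constant in $\C^\times$.
We call $P$ \emph{general} if it meets $\Sigma$ transversally and away from $0$ and $\infty$.

\begin{Lem}\label{Geometry}
The four compactifications and $X'$ have the following properties.
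\begin{enumerate}
\item The map $X\to(\PP^1)^3$ is an isomorphism over $(\C^\times)^3$ and over $S\setminus\Sigma$. The form $\Omega=\bigwedge_\zeta \der\log\zeta$ has divisor $-D$.
\item The divisors $D^0_{z_i}$ and $D^\infty_{z_i}$ are fibers of $z_i$. A curve contracted by $p$ meets each component of $D$ non-negatively. For the smoothings, $D$ is $p$-ample.
\item Suppose $Y\ne\hG$. Let $P$ be a general line with coordinate $z$, and let $s\in P\cap\Sigma$.
The smooth locus of $p^{-1}(s)\cap Y$ consists of one $(\C^\times)^r$-orbit for each element $m$ of
$$
M_s=\begin{cases}
\{0,1\}&\text{for $\tG$ and $X'$},\\
\{0,e_a\}&\text{for $\tO$, where $f_a(s)=0$},\\
\Box\cap\Z^2&\text{for $\hO$}.
\end{cases}
$$
Along this orbit the functions $z$ and $(z-s)^{-m_a}x_a$ are coordinates on $p^{-1}(P)$, and they identify the orbit with $\{s\}\times(\C^\times)^r$.
For $m=0$ the orbit lies in $(\C^\times)^3$. Otherwise it lies in an exceptional divisor $E_{s,m}$ and meets no other.
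\end{enumerate}
\end{Lem}

\begin{proof}
For $\hO$, assertions (1) and (3) are read off from the toric charts of the rays $(1,m)$.
In the other cases each center of blow-up is contained in exactly one boundary component, which gives (1).
Near $p^{-1}(s)$ there is an equation $x_ay_a=(z-s)\cdot(\text{unit})$, and its charts $x_a\ne0$ and $y_a\neq0$ give (3).

Locally over $S$, the functions $x_a$ and $y_a$ are morphisms to $\PP^1$; near $z_i=\infty$ one first rescales $y_a$ by a power of $z_i$.
Their fibers over $\infty$ are $D^\infty_{x_a}$ and $D^0_{x_a}$.
For the smoothings they embed the fibers of $p$ in $(\PP^1)^{2r}$. This proves (2).
\end{proof}

\begin{Lem}\label{Extension}
Let $Y$ be one of the smoothings, $K\subset Y$ a compact set, and $t>0$. Some K\"ahler form on $X$ agrees with $\omega_0+t\omega_1$ near $K$.
\end{Lem}

\begin{proof}
Write $\omega_0+t\omega_1=\der\der^c\varphi$.
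By Lemma \ref{Geometry}(2), $D$ is the support of an effective ample divisor.
Hence $Y$ has an exhausting function $\psi$ such that $\der\der^c\psi$ extends to a K\"ahler form on $X$, and we may assume $\psi<0$ on $K$.
For large $C$ we have $C\psi<\varphi$ on $K$ and $C\psi>\varphi$ on $\{\psi=1\}$.
Take as potential a regularized maximum of $\varphi$ and $C\psi$ on $\{\psi\le1\}$, and $C\psi$ elsewhere.
\end{proof}

\section{SYZ mirror construction}\label{SYZ}

In this section we prove the following theorem. The four assertions, with equations, are Theorems \ref{hGthm}, \ref{tGthm}, \ref{hOthm} and \ref{tOthm}.

\begin{Thm}[{\cite[Theorem 3.1]{KL}}]\label{Main}
The SYZ construction takes $\hG$ to $\tO$, $\tG$ to $\hO$, $\hO$ to $\tG$, and $\tO$ to $\hG$.
\end{Thm}

\subsection{SYZ construction with quantum corrections}\label{Preliminary}
We follow \cite{CLL} and \cite[Section 3.1]{KL}.
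The input is a compactification $X=Y\cup D$ and a Lagrangian torus fibration $\pi:Y\to B$.
The regular fibers $L_b$, $b\in B_0$, have vanishing Maslov class with respect to $\Omega$.
A class $\beta\in H_2(X,L_b)$ then has Maslov index $2\beta\cdot D$ (see \cite[Lemma 3.1]{Aur1} and \cite[Section 2.2]{AAK}).
The \emph{wall} $H\subset B_0$ consists of the points whose fibers bound a non-constant holomorphic disc of Maslov index $0$.

For $b\in B_0\setminus H$ and a flat $\mathrm U(1)$-connection $\nabla$ on $L_b$, put
$$
\tZ_\beta=\tau^{\omega(\beta)}\,\mathrm{Hol}_\nabla(\partial\beta).
$$
The open Gromov--Witten invariant $n_\beta$ is the virtual number of stable discs of class $\beta$ whose boundary marked point maps to a given point of $L_b$. It vanishes unless $\beta$ has Maslov index $2$.
A class is \emph{transversal} if all its stable discs meet $D$ transversally.

\begin{Def}
The generating function of a component $\cD$ of $D$ is $\sum n_\beta\tZ_\beta$, summed over the transversal classes with $\beta\cdot\cD=1$.
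The SYZ mirror of $Y$ is the spectrum of the algebra that the generating functions generate among the functions of $(b,\nabla)$, $b\in B_0\setminus H$.
\end{Def}

As in \cite{KL}, we work over $\C$ with $\tau=\mathrm e^{-1}$ when the sums are finite or convergent, and in general over the Novikov field $\Lambda$ with variable $\tau$.
Also as in \cite[Section 3.3]{KL}, a singular output is identified with its crepant resolutions.

For the two resolutions, $\omega$ and $\pi$ will extend to $X$ and the fibers will be special, exactly as in \cite[Section 3.1]{KL}. The smoothings call for two comments.
First, our fibration on $\tG$ is piecewise smooth and is not required to be special, like the one which \cite{KL} takes from \cite{AAK}.
Second, the standard form $\omega=\der\der^c\varphi$ has infinite volume, so we set $\omega(\beta)=\int_{\partial\beta}\der^c\varphi$.
Measuring areas with an extension from Lemma \ref{Extension} would only multiply each generating function by a constant, by the Poincar\'e--Lelong formula.

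All tori carry the translation-invariant spin structure. We use two standard facts.
\begin{enumerate}
\item[(F1)] Let $L\subset X$ be a torus which is Lagrangian for some symplectic form taming the complex structure $J$. Let $\beta$ have Maslov index $2$, and suppose that every stable disc of class $\beta$ has exactly one non-constant disc component.
Then $n_\beta$ is defined, is independent of the taming form, and is unchanged by deformations of $(J,L)$ that preserve these hypotheses.
If all the stable discs are smooth and regular, $n_\beta$ is the degree of the evaluation map \cite{FOOO}.
\item[(F2)] The six families of hemispheres bounded by a product of circles in $(\PP^1)^3$ are regular, and their evaluation maps are orientation-preserving diffeomorphisms \cite{Cho,CO}.
\end{enumerate}
Since taming is an open condition, the taming forms in (F1) need not be chosen continuously along a deformation.

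\subsection{Counting sections}\label{Counting}

\begin{Def}
A torus $L\subset Y$ is good if it is Lagrangian for some taming form on $X$, has vanishing Maslov class, and has the form
$$
L=\{z\in\bar L,\ |x_a|=c_a(z)\text{ for }1\le a\le r\}.
$$
Here the $c_a$ are smooth and positive, and $\bar L$ is a torus disjoint from $\Sigma$ whose inclusion in $(\C^\times)^d$ is a homotopy equivalence.
A good torus is round if $\bar L=\{|z_i|=R_i\text{ for }1\le i\le d\}$.
\end{Def}

When $\bar L$ is such a product of circles, $\Omega|_L$ is a constant multiple of $\bigwedge_\zeta \der\arg\zeta$. Then $L$ is special and the Maslov condition is automatic.

Let $\mu:Y\to\R^r$ be the moment map of $T$. For the smoothings, $\mu_a=\frac12(|x_a|^2-|y_a|^2)$.
This formula, or the moment polytope in the case of a resolution, shows that each non-empty level of $\mu$ meets each fiber of $p|_Y$ in one $T$-orbit.
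Except on $\tG$, our fibration will be
\begin{equation}\label{Fibration}
\pi=(\log|z_1|,\dots,\log|z_d|,\mu).
\end{equation}
Its regular fibers are those on which $T$ acts freely.

\begin{Lem}\label{Wall}
A good torus bounds no non-constant holomorphic disc of Maslov index $0$.
On the other hand, a torus in $Y$ that contains a free $T$-orbit over a point of $\Sigma$ bounds a non-constant holomorphic disc in $Y$.
\end{Lem}

\begin{proof}
A disc of Maslov index $0$ misses $D$, by positivity of intersections.
Since $H_2((\C^\times)^d,\bar L)=0$, its projection misses $\Sigma$ for the same reason.
So it lies in $(\C^\times)^3$, and it has area zero because $H_2((\C^\times)^3,L)=0$.

A point $y$ of a free orbit over $\Sigma$ lies in the open orbit of a component of a reducible fiber.
For a suitable one-parameter subgroup $\sigma$ of $(\C^\times)^r$, the limit of $\sigma(t)y$ as $t\to0$ is a point of $Y$ on an adjacent component.
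The required disc is $t\mapsto\sigma(t)y$, $|t|\le1$.
\end{proof}

A transversal class contributing to the generating function of $\cD$ satisfies
\begin{equation}\label{Class}
\beta\cdot\cD=1,\qquad \beta\cdot\cD'=0\ \text{ for the other components $\cD'$ of $D$}.
\end{equation}
The next lemma shows that (F1) applies to these classes, and that for our fibers they are all transversal. Sphere components are understood to be non-constant.

\begin{Lem}\label{Stable}
Let $L$ be good and let $\beta$ satisfy \eqref{Class}.
\begin{enumerate}
\item A stable disc of class $\beta$ has exactly one non-constant disc component $u$, and the class of $u$ satisfies \eqref{Class}. Its spheres lie in reducible fibers of $p$ and have intersection number $0$ with each component of $D$. For the smoothings there are no spheres.
\item Suppose that $L$ is round. If $\cD$ is $D^0_{x_a}$ or $D^\infty_{x_a}$, then $p\circ u$ is constant. If $\cD$ is $D^0_{z_i}$ or $D^\infty_{z_i}$, then $u$ is a section of $p$ over the half $|z_i|\le R_i$ or $|z_i|\ge R_i$, respectively, of a line through $\bar L$.
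\item If $L$ is round or $Y$ is a smoothing, then $\beta$ is transversal.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) For each $i$, one of $D^0_{z_i}$ and $D^\infty_{z_i}$ has intersection number $0$ with $\beta$.
It meets disc components non-negatively, and it meets a sphere in the degree of $z_i$ on that sphere.
Hence $p$ contracts all spheres.
By Lemma \ref{Geometry}(2), every component of the stable disc now meets every component of $D$ non-negatively.

A sphere in an irreducible fiber $(\PP^1)^r$ meets $D$ at least twice, so there is none. In particular no sphere touches $L$, and some disc component is non-constant.
By Lemma \ref{Wall} each non-constant disc component meets $D$. Thus there is only one, and it accounts for all of $\beta\cdot D=1$.
If $D$ is $p$-ample, this leaves no room for spheres.

(2) Each $z_j\circ u$ has constant modulus on the boundary.
It is constant if it has no zero or pole. If it has just one simple zero or just one simple pole, it is an isomorphism onto the corresponding half of $\PP^1$.

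(3) The disc $u$ meets $D$ transversally, so we must show that the spheres miss $D$. We may assume that $Y$ is not a smoothing.
By (2), spheres can occur only when $\cD$ is $D^0_{z_i}$ or $D^\infty_{z_i}$, and then only where $z_i$ is at or near $-1$. So they miss $\cD$.
For any other component $\cD'$, each component of the stable disc is contained in $\cD'$ or disjoint from it. Since $u$ is disjoint from $\cD'$ and the domain is connected, all of them are.
\end{proof}

We now name the disc classes.
For a good torus, $H_2(X,L)=H_2(X,(\C^\times)^3)$ does not depend on $L$.
By Lefschetz duality this group has a basis dual, under intersection, to the components of $X\setminus(\C^\times)^3$.
Write $\beta^0_\zeta$, $\beta^\infty_\zeta$, $\epsilon_{s,m}$ for the elements dual to $D^0_\zeta$, $D^\infty_\zeta$, $E_{s,m}$, and put $\epsilon_{s,0}=0$ and $Z_a=\tZ_{\beta^0_{x_a}}$.

The winding number of $\zeta$ along $\partial\beta$ is $\beta\cdot\operatorname{div}\zeta$.
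So the classes $\beta^0_\zeta+\beta^\infty_\zeta$ and $\epsilon_{s,m}-\sum_a m_a\beta^0_{x_a}$ have zero boundary and come from $H_2(X)$.
Their weights $\tZ$ are therefore constants, the same in all chambers. In particular
\begin{equation}\label{Weight}
\tZ_{\epsilon_{s,m}}=\tau^{h_{s,m}}Z^m,\qquad Z^m=\textstyle\prod_aZ_a^{m_a},
\end{equation}
with real constants $h_{s,m}$. For the smoothings $h_{s,m}=0$, because $\omega(\beta)$ depends only on $\partial\beta$.
We divide the generating function of $D^\infty_\zeta$ by the constant $\tZ_{\beta^0_\zeta+\beta^\infty_\zeta}$, which does not affect the mirror.
With this normalization, let $U_i$ and $V_i$ be the generating functions of $D^0_{z_i}$ and $D^\infty_{z_i}$.

\begin{Prop}\label{Sections}
Suppose $Y\neq\hG$, and let $L$ be a round torus such that all lines through $\bar L$ are general.
Fix a point of $L$, and let $P$ be the $z_i$-line through its projection.
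\begin{enumerate}
\item The generating functions of $D^0_{x_a}$ and $D^\infty_{x_a}$ are $Z_a$ and $Z_a^{-1}$.
\item Consider the smooth discs through the fixed point that satisfy \eqref{Class} with $\cD=D^0_{z_i}$. They correspond bijectively to the choices of $m_s\in M_s$ for all $s\in P\cap\Sigma$ with $|s|<R_i$.
Each is regular, counts with sign $+1$, and has class $\beta^0_{z_i}+\sum_s\epsilon_{s,m_s}$.
The same holds for $D^\infty_{z_i}$, with $|s|>R_i$ and $\beta^\infty_{z_i}$.
\end{enumerate}
Consequently, if no spheres occur, then
\begin{equation}\label{Product}
U_iV_i=\prod_{s\in P\cap\Sigma}\ \sum_{m\in M_s}\tZ_{\epsilon_{s,m}}.
\end{equation}
\end{Prop}

\begin{proof}
By Lemma \ref{Stable}, the stable discs in (1) lie in irreducible fibers $(\PP^1)^r$ and have no spheres. By the maximum principle they are the hemispheres of classes $\beta^0_{x_a}$ and $\beta^\infty_{x_a}$.

The discs in (2) are the sections over $\Delta=\{|z|\le R_i\}\subset P$ that have boundary on $L$ and miss all $D^0_{x_a}$ and $D^\infty_{x_a}$.
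A section passes only through smooth points of fibers.
By Lemma \ref{Geometry}(3), the sections missing these divisors are precisely
$$
x_a(z)=\mathrm e^{g_a(z)}\prod_{s\in\Delta\cap\Sigma}(z-s)^{(m_s)_a},\qquad m_s\in M_s,
$$
with $g_a$ holomorphic on $\Delta$.
The condition $|x_a|=c_a$ prescribes $\operatorname{Re}g_a$ on $\partial\Delta$.
This Dirichlet problem has a unique solution, so $g_a$ exists and is unique up to an imaginary constant. The fixed point determines the constant.
The class of the section is read off from its intersection numbers. For the other half of $P$, use the coordinate $1/z$.

For regularity and signs we argue as in \cite{Aur3}. Along each of the discs $u$ above, $p$ is a submersion, so there is an exact sequence
$$
0\to u^*\ker(\der p)\to u^*TX\to(p\circ u)^*TS\to0 .
$$
The boundary conditions are the tangent spaces of the $T$-orbits, of $L$, and of $\bar L$, with their angular framings.
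The two outer terms, with these boundary conditions and framings, are the same as for the corresponding hemisphere in (F2).
Hence the middle $\bar\partial$-operator is surjective and its kernel has the product orientation.
The differential of the evaluation map is block triangular, with the same diagonal blocks as in (F2), so it is an orientation-preserving isomorphism.

Summing over the choices of the $m_s$ gives \eqref{Product}, since each $s$ lies in exactly one half of $P$.
\end{proof}

It will be enough to find the products $U_iV_i$.

\begin{Lem}\label{Ring}
Suppose that the conclusion of Proposition \ref{Sections}(1) holds in every chamber, and that $U_i/\tZ_{\beta^0_{z_i}}$ is a Laurent polynomial in $Z$ in each chamber.
If $U_iV_i=F_i(Z)$ for non-zero Laurent polynomials $F_i$ independent of the chamber, then the mirror is
$$
\{U_iV_i=F_i(Z),\ 1\le i\le d\}\subset\C^{2d}\times(\C^\times)^r .
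$$
\end{Lem}

\begin{proof}
Modulo these relations, every polynomial in the generators is a combination of monomials divisible by no $U_iV_i$, with Laurent polynomials in $Z$ as coefficients.
In a chamber, these monomials become distinct Laurent monomials in the $\tZ_{\beta^0_{z_i}}$, multiplied by non-zero rational functions of $Z$.
The three functions $\tZ_{\beta^0_\zeta}$ are algebraically independent, since the $\partial\beta^0_\zeta$ form a basis of $H_1(L_b)$. So there are no further relations.
\end{proof}

\subsection{SYZ from $\hG$ to $\tO$}
We first check that \eqref{Fibration} is Lagrangian. Let $(\xi_1,\xi_2,\mu)$ be the toric moment map.
By \cite{Gui}, $\log|1+z_i|=\partial g/\partial\xi_i$, where $g=\frac12\sum_\nu \ell_\nu\log\ell_\nu$ and the $\ell_\nu$ are the affine functions defining the facets of the polytope.
No ray of the fan has both of its first two coordinates non-zero, so $g=g_1(\xi_1,\mu)+g_2(\xi_2,\mu)$.
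On a level of $\mu$, therefore, $\xi_i$ is a function of $z_i$ alone.
There $\omega=\sum_i\der\xi_i\wedge\der\arg(1+z_i)$, and this form vanishes over any product of two curves.

By Lemma \ref{Wall}, the wall is given by $|z_1|=1$ or $|z_2|=1$, and the fibers off the wall are round.

\begin{Thm}\label{hGthm}
Put $q_j=\mathrm e^{-\omega(C_j)}$. The SYZ mirror of $\hG$ is the smooth deformed orbifolded conifold
$$
U_iV_i=\prod_{j\in I_i}(1+q_1\cdots q_{j-1}Z),\qquad i=1,2.
$$
\end{Thm}

\begin{proof}
Fix a fiber $L$ off the wall. Deform $X$ to $X'$ by moving the centers along short segments from $-1$ to the $s_j$.
This smooth family can be trivialized by diffeomorphisms that are the identity near $L$.
If the segments are short enough, $\omega$ tames all the resulting complex structures and $L$ remains round.
By Lemma \ref{Stable} and (F1), we may compute the $n_\beta$ in $X'$.

The components of $D$ and the total transforms of the $k+l$ exceptional divisors deform with the family.
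In the basis dual to them, let $\epsilon_j$ be the element belonging to the $j$-th blow-up.
In $X'$, a $z_i$-line through $\bar L$ is general and meets $\Sigma$ at the points $s_j$, $j\in I_i$.
The fibers there have two components, both meeting $D$ positively, so no spheres occur.
By \eqref{Product},
$$
U_iV_i=\prod_{j\in I_i}(1+\tZ_{\epsilon_j}).
$$
For $1\le j<k+l$, the curve $C_j\subset X$ misses $D$. It has intersection number $-1$ with the $j$-th total transform, $1$ with the next one, and $0$ with the others.
Thus $\epsilon_{j+1}-\epsilon_j=[C_j]$.
We rescale the coordinate $Z_1$ by a constant to $Z=\tZ_{\epsilon_1}$, and then $\tZ_{\epsilon_j}=q_1\cdots q_{j-1}Z$.
Lemma \ref{Ring} gives the mirror. It is smooth because $0<q_j<1$ makes the $k+l$ roots distinct.
\end{proof}

\subsection{SYZ from $\tG$ to $\hO$}
Here \eqref{Fibration} is not Lagrangian, and we correct it by an explicit flow.
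Put $\rho=|f|$ and $Q=\sqrt{\lambda^2+\rho^2}$.
On the level $\mu=\lambda$ we have $|x|^2=Q+\lambda$ and $|y|^2=Q-\lambda$. So $\omega_1$ restricts to $p^*\der\alpha_\lambda$, where
$$
\alpha_\lambda=\tfrac12(Q-|\lambda|)\,\der\arg f .
$$
This form is smooth on $(\C^\times)^2$, except along $\Sigma$ when $\lambda=0$.

\begin{Lem}\label{Moser}
There are injective maps $\phi_{\lambda,t}:(\C^\times)^2\to(\C^\times)^2$, for $\lambda\in\R$ and $0\le t\le1$, which are continuous in all variables, fix $\Sigma$ pointwise, and start at $\phi_{\lambda,0}=\mathrm{id}$.
Except along $\Sigma$ when $\lambda=0$, they are smooth in $(t,z)$ and satisfy $\phi_{\lambda,t}^*(\omega_0+t\,\der\alpha_\lambda)=\omega_0$.
The maps $\phi_{\lambda,1}$ are bijective.
\end{Lem}

\begin{proof}
We use the complete flat metric of $\omega_0$ and put $N=|\operatorname{grad}\rho|$.
Since $\log f$ is holomorphic, contraction with $\operatorname{grad}\rho$ sends $\omega_0$ to $\rho\,\der\arg f$ and annihilates $\der\arg f$. It therefore sends $\der\alpha_\lambda$ to $\frac{\rho N^2}{2Q}\der\arg f$.
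So Moser's equation $\iota_v(\omega_0+t\,\der\alpha_\lambda)=-\alpha_\lambda$ has the solution
$$
v=-\frac{Q}{Q+|\lambda|}\cdot\frac{\rho\operatorname{grad}\rho}{2Q+tN^2}.
$$
For $\lambda\ne0$ this field is smooth everywhere and vanishes on $\Sigma$.
Off $\Sigma$ we have $|v|\le\rho N/(2\rho+tN^2)$. Along a trajectory this gives
$$
\dot\rho=-N|v|\le0,\qquad |v|^2\le\frac{\rho}{8t},\qquad
\frac{\der}{\der t}(t\rho)\ge\frac{2\rho^2}{2\rho+tN^2}\ge2t|v|^2 .
$$
By the first two inequalities, a trajectory starting off $\Sigma$ at $t=0$ has length at most $\sqrt{\rho(0)/2}$. By the third it never reaches $\Sigma$.
So the flow exists up to $t=1$. The length bound is uniform in $\lambda$, and shows that the flow extends continuously by the identity on $\Sigma$.

For surjectivity, follow a trajectory backwards from a point off $\Sigma$ at $t=1$. Then $\rho\ge\rho(1)>0$.
By the third inequality and Cauchy--Schwarz, its length over $[t,1]$ is at most $\sqrt{\rho(1)\log(1/t)/2}$.
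Since $f$ is a polynomial, $\log\rho$ grows at most linearly with distance. Hence $\rho=O(t^{-1/2})$ and $|v|=O(t^{-3/4})$.
The trajectory thus has finite length and extends to $t=0$.
\end{proof}

By invariance of domain, $(\lambda,z)\mapsto(\lambda,\phi_{\lambda,1}(z))$ is a homeomorphism.
We define $\pi$ by substituting $\phi_{\mu,1}^{-1}(z)$ for $z$ in \eqref{Fibration}.
Its fibers are the sets $L^1$, where
$$
L^t=\mu^{-1}(\lambda)\cap p^{-1}\bigl(\phi_{\lambda,t}(\bar L)\bigr),\qquad \bar L=\{|z_1|=R_1,\ |z_2|=R_2\}.
$$
They are Lagrangian tori unless $\lambda=0$ and $\bar L$ meets $\Sigma$.
Since the flow fixes $\Sigma$, the projection of $L^t$ meets $\Sigma$ if and only if $\bar L$ does.

\begin{Thm}\label{tGthm}
The SYZ mirror of $\tG$ is the orbifolded conifold
$$
U_1V_1=(1+Z)^k,\qquad U_2V_2=(1+Z)^l .
$$
\end{Thm}

\begin{proof}
If $\bar L$ meets $\Sigma$, then $L^1$ is singular or lies over the wall, by Lemma \ref{Wall}.
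Suppose that $\bar L$ misses $\Sigma$, as happens for small $R_1,R_2$. We claim that all $L^t$ are good.

For $t>0$, the torus $L^t$ is Lagrangian for $\omega_0+t\omega_1$, and Lemma \ref{Extension} applies.
For $t=0$, let $\omega_X$ be a K\"ahler form on $X$ equal to $\omega$ near $L^0$, let $\omega_S$ be a toric K\"ahler form on $S$, and let $\alpha$ be a smooth $1$-form on $S$ equal to $\alpha_\lambda$ near $\bar L$.
Then $\omega_X+p^*(C\omega_S-\der\alpha)$ vanishes on $L^0$ and is taming for large $C$.
The Maslov class vanishes for $L^0$, hence for all $L^t$, and by continuity for all regular fibers. This proves the claim.

By Lemmas \ref{Wall} and \ref{Stable} and (F1), $L^1$ is off the wall and has the same invariants as the round torus $L^0$.
All but finitely many lines are general, so after a small change of the radii Proposition \ref{Sections} applies to $L^0$.
A $z_1$-line meets $\Sigma$ in $k$ points and a $z_2$-line in $l$ points.
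By \eqref{Weight}, each point contributes $1+Z$ to \eqref{Product}. Lemma \ref{Ring} finishes the proof.
\end{proof}

\subsection{SYZ from $\hO$ to $\tG$}
When $d=1$, a fiber of \eqref{Fibration} is a one-parameter family of $T$-orbits in a level of $\mu$. It is therefore Lagrangian, whichever $T$-invariant K\"ahler form is used.
For $\hO$ the wall is $|z|=1$, by Lemma \ref{Wall}. We omit the index $s=-1$.

\begin{Thm}\label{hOthm}
The SYZ mirror of $\hO$ is a smooth deformed generalized conifold
$$
UV=F(Z_1,Z_2)=\sum_{m\in\Box\cap\Z^2}(1+\delta_m)\,\tau^{h_m}Z^m,
$$
where each $\delta_m\in\Lambda$ involves only positive powers of $\tau$.
\end{Thm}

\begin{proof}
Take a fiber with $|z|>1$. By Lemma \ref{Stable} and Proposition \ref{Sections}, we have $V=\tZ_{\beta^0_z}^{-1}$, and a stable disc contributing to $U$ is a section of class $\beta^0_z+\epsilon_m$ together with spheres of some total class $A$.
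The boundary of the disc determines $m$, and $\omega(A)>0$ if there are spheres.
So the class $\beta^0_z+\epsilon_m$ itself contains only smooth discs and has invariant $1$. Hence
$$
U=\tZ_{\beta^0_z}F,\qquad \delta_m=\sum_{\omega(A)>0}n_{\beta^0_z+\epsilon_m+A}\,\tau^{\omega(A)} .
$$

By (F1), $F$ does not depend on the fiber in this chamber. Nor does it depend on the $T$-invariant K\"ahler form in the class $[\omega]$, as these forms make up a convex set.
The involution $(z,x)\mapsto(1/z,x)$ lifts to $X$, because it multiplies $1+z$ by a unit near $z=-1$.
It exchanges $D^0_z$ with $D^\infty_z$ and preserves the other components of $D$ and all $E_m$. In particular it acts trivially on $H_2(X)$.
It follows that $U=\tZ_{\beta^0_z}$ and $V=\tZ_{\beta^0_z}^{-1}F$ in the chamber $|z|<1$, with the same $F$.
By Lemma \ref{Ring} the mirror is $UV=F$.

It remains to prove smoothness, for which we use a standard valuation argument (compare \cite{GKZ}).
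Let $C$ be the toric curve of an interior edge of the triangulation.
Then $\sum_m(C\cdot E_m)(1,m)=0$ is the linear relation among the vertices of the two adjacent triangles, with coefficient $1$ at the two vertices off the edge.
Since $[C]=\sum_m(C\cdot E_m)\epsilon_m$, equation \eqref{Weight} gives
$$
\sum_m(C\cdot E_m)\,h_m=\omega(C)>0 .
$$
Thus $m\mapsto h_m$ extends to a convex function whose domains of linearity are exactly the triangles.

At a singular point of the mirror, $F$, $Z_1\partial F/\partial Z_1$ and $Z_2\partial F/\partial Z_2$ would vanish, that is,
$$
\sum_m(1+\delta_m)\,\tau^{h_m}Z^m\cdot(1,m)=0 .
$$
The terms of least valuation are those minimizing $h_m+\langle m,\operatorname{val}Z\rangle$.
By convexity they are indexed by the vertices of a single cell of the triangulation.
Their vectors $(1,m)$ are linearly independent, so their leading coefficients cannot cancel. This is a contradiction.
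\end{proof}

\begin{Rem}\label{Convergence}
This is the only one of the four cases with infinite sums. The equation $UV=F$ holds over $\C$ whenever they converge, that is, whenever the mirror is defined over $\C$.
Convergence is known near the large volume limit.
Indeed, moving the center of a circle $|z|=R>1$ to $-1$ joins our fiber to a toric fiber through good tori, so the $\delta_m$ are the series of \cite{CLL}.
By \cite[Theorem 1.4(1)]{CCLT}, $\log(1+\delta_m)$ is a convergent hypergeometric series composed with the inverse of the toric mirror map.
So $\tau$ may be replaced by any small positive number, which amounts to taking $\tau=\mathrm e^{-1}$ and scaling up $\omega$.
Smoothness persists: a Nullstellensatz identity certifying it over $\Lambda$ can be chosen with coefficients rational in those of $F$, and its denominators do not vanish for small $\tau$.
\end{Rem}

\subsection{SYZ from $\tO$ to $\hG$}
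Again $d=1$, so \eqref{Fibration} is Lagrangian.
By Lemmas \ref{Extension} and \ref{Wall}, the wall is given by $|z|=|s|$ for the roots $s$ of $f_1f_2$, and the fibers off the wall are round.

\begin{Thm}\label{tOthm}
The SYZ mirror of $\tO$ is the generalized conifold
$$
UV=(1+Z_1)^k(1+Z_2)^l .
$$
\end{Thm}

\begin{proof}
There are no spheres, by Lemma \ref{Stable}. By \eqref{Weight}, each root of $f_a$ contributes $1+Z_a$ to \eqref{Product}. Now apply Lemma \ref{Ring}.
\end{proof}

This completes the proof of Theorem \ref{Main}.

\end{document}
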